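# Optimal information-to-work conversion in single molecule pulling: exact work statistics at any speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-state model of a molecule unfolded by a linear drive, with and without feedback. Without feedback, the generating function of the work is, at every pulling speed, the Fredholm determinant of an explicit Bessel kernel. We then optimize over all feedback protocols whose speed stays between two limits with ratio $r$. Pulling slowly whenever the molecule is folded, and fast whenever it is unfolded, minimizes every quantile of the work. The optimal distribution is the feedback-free one at the geometric mean speed, shifted by $-k_BT\ln r$. This gives an attained bound on the extractable work, which can exceed the yield of the existing first-unfolding protocol by an arbitrary amount. We also determine the optimal protocols for discrete, noisy measurements and for power production.

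*Introduction—* The work $W$ performed on a small system fluctuates, subject to the fluctuation theorems (FTs) of Jarzynski and Crooks [1,2]. With measurement and feedback (FB), its average can fall below the free energy difference $\Delta F$. The gain is at most $k_BT\ln\gamma$, where $\gamma=\langle e^{-(W-\Delta F)/k_BT}\rangle$ is the efficacy [3]. Further FTs cover repeated and continuous measurements [4,5]. Such relations constrain a given protocol, but they do not identify the best one.

DNA hairpins in optical tweezers have been used to realize a continuous Maxwell demon [6] and to reduce dissipation by FB on the pulling speed [7]. Schmitt *et al.* [8] analyzed the latter setting in a two-state model, for a protocol that accelerates once, at the first observed unfolding. For an infinite final speed they found the work distribution, a tight information bound and the maximal power. Finite final speeds were treated numerically. Without FB, they obtained the distribution as a series of multiple integrals, which they evaluated for very slow and very fast pulling.

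The mean and variance in two-state pulling were studied in Refs. [9,10]. Exact distributions are known for other rates [11] and for piecewise constant driving [12]. Optimal FB has been derived for harmonic traps [13,14], for systems that equilibrate between measurements [15], and for jump processes with freely adjustable energies or rates [16]. To our knowledge, neither the exact distribution nor the optimal FB is known for the pulling problem of Refs. [7,8].

In this Letter we obtain both, and show that one determines the other. All derivations are given in the Supplemental Information (SI).

*Two-state model—* We use the model of Ref. [8]. The folded state (F, $n=0$) has energy $k_BT\tau$ and the unfolded state (U, $n=1$) has energy $-k_BT\tau$. The control parameter $\tau$ increases from $-L$ to $L$, where $L=\Delta/(2k_BT)$ and $\Delta$ is the initial level splitting. Hence $\Delta F=0$.

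The molecule starts in F, unfolds at rate $\Gamma e^{\tau}$ and refolds at rate $\Gamma e^{-\tau}$. Per unit $\tau$ these rates are $ue^{\pm\tau}$, with $u=\Gamma/\dot\tau$, so large $u$ means slow pulling. The work in units of $k_BT$ is

$$
w=\int_{-L}^{L}(1-2n)\,d\tau\;\longrightarrow\;2\sum_j(-1)^{j+1}\tau_j ,\tag{1}
$$

where $\tau_1<\tau_2<\dots$ are the transition points. The second form holds for $L\to\infty$, which we take unless stated otherwise.

A *FB protocol* is any rule that chooses $u(\tau)\in[\zeta',\zeta]$, with $\zeta'>0$, from information gathered before $\tau$. It may use the entire past trajectory and may switch arbitrarily often. Measurements are non-invasive, and the cost of running the controller is not counted. We write

$$
r=\zeta/\zeta',\qquad \bar\zeta=\sqrt{\zeta\zeta'} .
$$

*Work distribution—* First let $u=\zeta$ be constant (no FB, subscript nf). For every $\zeta>0$ and every complex $s$ (SI, Sec. I),

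$$
G_\zeta(s)\equiv\langle e^{-sw}\rangle_{\rm nf}=\det\big[1+s(s-1)\mathcal K\big]=\prod_{j}\left[1+\frac{s(s-1)}{\lambda_j}\right].\tag{2}
$$

Here $\mathcal K$ is the positive integral operator on $(0,\infty)$ with kernel

$$
\mathcal K(y,y')=\frac{2\sqrt{yy'}\,I_1(2\zeta\sqrt{y_<})\,K_1(2\zeta\sqrt{y_>})}{(1+y)(1+y')},\tag{3}
$$

where $I_1,K_1$ are modified Bessel functions and $y_<$ ($y_>$) is the smaller (larger) of $y,y'$. The $\lambda_j$ are the eigenvalues of

$$
-f''+\frac{\zeta^2}{y}f=\frac{\lambda}{(1+y)^2}f,\qquad f(0)=f(\infty)=0,\tag{4}
$$

and all of them exceed $\tfrac14+4\zeta^2$. Equation (2) fixes the distribution $P_{\rm nf}(w|\zeta)$ by Fourier inversion. The Crooks FT appears as the symmetry $s\leftrightarrow1-s$.

Every cumulant is a finite combination of the traces ${\rm Tr}\,\mathcal K^m$. The average is

$$
D(\zeta)\equiv\langle w\rangle_{\rm nf}={\rm Tr}\,\mathcal K=\pi^2\zeta\,\big[J_0(2\zeta)J_1(2\zeta)+Y_0(2\zeta)Y_1(2\zeta)\big]\le\frac{\pi}{4\zeta},\tag{5}
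$$

where $J_\nu,Y_\nu$ are the ordinary Bessel functions. The Bessel form is due to Ref. [8]. Equation (5) of its arXiv version is smaller by a factor of four; the prefactor given here matches both limiting distributions of that paper.

The variance is $2D-{\rm Tr}\,\mathcal K^2$. It is therefore below the linear response value $2D$ at every speed, with a deficit smaller than $D/(\tfrac14+4\zeta^2)$.

The zeros of $G_\zeta$ are $s=\tfrac12\pm i\sqrt{\lambda_j-1/4}$, so they all lie on the symmetry line of the FT. As for Lee–Yang zeros in magnets [17], this implies Gaussian bounds. For real $s$, each factor in Eq. (2) is positive and at most $e^{s(s-1)/\lambda_j}$. Thus $G_\zeta(s)\le e^{s(s-1)D}$, and Chernoff's inequality gives

$$
{\rm Prob}\,(w\le D-a)\le e^{-a^2/4D},\qquad a\ge0,\tag{6}
$$

with the same bound on the upper tail.

*Optimal work extraction—* Consider the continuous FB rule

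$$
u_*=\zeta\ \text{ in F},\qquad u_*=\zeta'\ \text{ in U}.\tag{7}
$$

Unlike the first-unfolding protocol, it slows down again after each refolding. Its work $w_*$ is optimal in a strong sense. For every FB protocol and every $x$ (SI, Sec. II),

$$
{\rm Prob}\,(w\le x)\le{\rm Prob}\,(w_*\le x).\tag{8}
$$

Rule (7) is also the only protocol that minimizes the average work, up to changes on sets of measure zero.

Under this rule the rates are $\zeta e^{\tau}$ and $\zeta'e^{-\tau}$. In the variable $\sigma=\tau+\tfrac12\ln r$ they become $\bar\zeta e^{\pm\sigma}$, which is the model without FB. The number of transitions is odd, so the shift changes the sum in Eq. (1) by $-\ln r$ on every trajectory. Hence

$$
P_*(w)=P_{\rm nf}(w+\ln r\,|\,\bar\zeta),\qquad \langle e^{-sw}\rangle_*=r^{s}\,G_{\bar\zeta}(s).\tag{9}
$$

With Eq. (2), this is the full work distribution of the optimal protocol, including all refolding events.

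That state-dependent rates modify detailed balance is known from Maxwell demon FB [18]. Here the modification amounts to a shift of the control parameter. The same argument applies to an off-center barrier, with rates $e^{2\alpha\tau}$ and $e^{-2(1-\alpha)\tau}$, $0<\alpha<1$. The shifted model is then pulled at $u=\zeta^{1-\alpha}\zeta'^{\,\alpha}$.

*Bound on work extraction—* Equations (8) and (9) give, for every FB protocol,

$$
\boxed{\;\langle w\rangle\ \ge\ D\big(\sqrt{\zeta\zeta'}\big)-\ln\frac{\zeta}{\zeta'},\qquad \gamma\le\frac{\zeta}{\zeta'}\;}\tag{10}
$$

Rule (7) attains both bounds. Net work can therefore be extracted if and only if $\ln r>D(\bar\zeta)$. By Eq. (6), no protocol undercuts the optimal average by $a$ with probability greater than $e^{-a^2/4D(\bar\zeta)}$.

The information bound of Ref. [8] is evaluated for one protocol at a time, from backward experiments. Equation (10) covers all protocols at once and involves only the two speed limits. The optimal protocol also obeys an FT that needs no backward experiment,

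$$
P_*(w)=r\,e^{w}\,P_*(-w-2\ln r).\tag{11}
$$

For $\zeta'\to0$, refolding is suppressed and Eq. (10) becomes $\langle w\rangle\ge-2(\ln\zeta+\gamma_E)$, with $\gamma_E$ Euler's constant. This is the value found in Ref. [8], whose idealized protocol is thus optimal in that limit.

At a finite top speed the situation is different. The continuous first-unfolding protocol extracts less than $1/\zeta'$, whichever two speeds in the allowed range it uses. If its first speed is made very slow, it extracts no work at all (SI, Sec. II). In contrast, the optimal extraction is at least $\ln r-\pi/(4\bar\zeta)$, which grows without bound as $\zeta\to\infty$. For $\zeta=100$ and $\zeta'=1$, these inequalities give less than $1\,k_BT$ for the first-unfolding protocol and more than $4.5\,k_BT$ for rule (7).

Part of this analysis is independent of the model. Equation (8) holds for any two-state kinetics, over any finite pulling range, provided unfolding lowers the force. For a hairpin that opens in $N$ sequential steps, each lowering the force, every FB protocol starting from equilibrium satisfies

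$$
\gamma\le r^N,\qquad \langle W\rangle\ge\Delta F-Nk_BT\ln r .\tag{12}
$$

For example, the loading rates of 5 and 23 pN/s used on a two-state hairpin in Ref. [7] limit $\ln\gamma$ to $\ln4.6\approx1.5$, for any FB strategy.

*From discrete to continuous feedback—* Suppose now that $L$ is finite and that the state is measured only at finitely many prescribed points. Each measurement may have arbitrary errors, with an outcome distribution that depends only on the current state. Let $\hat p(\tau)$ be the probability of U given the outcomes so far, and let $p_{\rm eq}=1/(1+e^{-2\tau})$. The average work is minimized by (SI, Sec. III)

$$
u=\zeta\ \text{ if }\ \hat p\le p_{\rm eq},\qquad u=\zeta'\ \text{ if }\ \hat p>p_{\rm eq}.\tag{13}
$$

For error-free measurements the rule is simple. After outcome F, pull slowly until the next measurement. After outcome U, pull fast until $\hat p$ has relaxed to $p_{\rm eq}$, and slowly thereafter.

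The continuous optimum can be approached even without tracking $\hat p$. For $L\to\infty$, measure without error at intervals $\delta\tau$ and apply rule (7) to the latest outcome. Then (SI, Sec. II)

$$
0\le\langle w\rangle-\langle w\rangle_*\le\frac{\pi(\zeta^2-\zeta'^2)}{\bar\zeta}\,\big(e^{\delta\tau}-1\big).\tag{14}
$$

*Maximal power—* For finite $L$, a pull lasts $t_p=\Gamma^{-1}\int u\,d\tau$. Repeated pulls yield the power $\mathcal P=-k_BT\langle w\rangle/\langle t_p\rangle$, where the time to reset the molecule is not counted.

Whenever positive power is possible, its maximum over all FB protocols is attained by a *window protocol*. This applies rule (7) inside a single interval of $\tau$ and pulls at top speed outside it. The interval and the maximal power follow from two ordinary differential equations (SI, Sec. IV). For all speed limits,

$$
\mathcal P\le\frac{2}{e}\,\Gamma k_BT .\tag{15}
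$$

For $L>1$, this value is approached as $\zeta'\to0$ and $\zeta\to\infty$. The limiting protocol jumps to $\tau=-1$, waits for unfolding in the manner of Ref. [6], and jumps to the end.

The maximal power in Ref. [8] is $4e^{\gamma_E-1}\Gamma(k_BT)^2/\Delta$ for $\Delta\gg k_BT$. Equation (15) is larger by the factor $\tfrac12e^{-\gamma_E}\Delta/k_BT\approx0.28\,\Delta/k_BT$.

*Conclusions—* We have found the work statistics of the two-state pulling model at all speeds, and the best FB on the pulling speed for work and for power. The optimal rule uses the same two loading rates as existing experiments, and Eq. (11) tests it with forward pulls alone. The determinant (2) relies on a centered barrier and on $L\to\infty$. We have not determined whether Eq. (12) is sharp for $N>1$, and protocols that reverse the pulling direction are outside our analysis.

## References

1. C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
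2. G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).
3. T. Sagawa and M. Ueda, Phys. Rev. Lett. **104**, 090602 (2010).
4. J. M. Horowitz and S. Vaikuntanathan, Phys. Rev. E **82**, 061120 (2010).
5. P. P. Potts and P. Samuelsson, Phys. Rev. Lett. **121**, 210603 (2018).
6. M. Ribezzi-Crivellari and F. Ritort, Nat. Phys. **15**, 660 (2019).
7. M. Rico-Pasto *et al.*, Phys. Rev. X **11**, 031052 (2021).
8. R. K. Schmitt, P. P. Potts, H. Linke, J. Johansson, P. Samuelsson, M. Rico-Pasto, and F. Ritort, Phys. Rev. E **107**, L052104 (2023); arXiv:2110.05923.
9. F. Ritort, C. Bustamante, and I. Tinoco, Proc. Natl. Acad. Sci. USA **99**, 13544 (2002).
10. M. Manosas, A. Mossa, N. Forns, J. M. Huguet, and F. Ritort, J. Stat. Mech. (2009) P02061.
11. P. Chvosta, P. Reineker, and M. Schulz, Phys. Rev. E **75**, 041124 (2007); E. Šubrt and P. Chvosta, J. Stat. Mech. (2007) P09019.
12. G. Verley, C. Van den Broeck, and M. Esposito, arXiv:1306.6667.
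13. D. Abreu and U. Seifert, EPL **94**, 10001 (2011).
14. E. Panizon, arXiv:2603.29804; L. F. Reinalter, E. Panizon, L. Muruga, and C. Bechinger, arXiv:2606.17624.
15. F. Mottes and M. P. Brenner, arXiv:2607.21523.
16. M. Bauer, A. C. Barato, and U. Seifert, arXiv:1406.1030; R. Nagase and T. Sagawa, arXiv:2503.12802.
17. T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).
18. M. Esposito and G. Schaller, EPL **99**, 30003 (2012).
19. R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951).
20. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 3.
21. E. Lukacs, *Characteristic Functions*, 2nd ed. (Griffin, 1970), Chap. 7.
22. NIST Digital Library of Mathematical Functions, Eq. 10.9.30.
23. T. Lindvall, *Lectures on the Coupling Method* (Wiley, 1992).
24. W. S. Lovejoy, Oper. Res. **35**, 736 (1987).
25. W. Dinkelbach, Manage. Sci. **13**, 492 (1967).

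---

# Supplemental information

Section I derives the work distribution without FB. Section II treats optimal continuous FB, Sec. III discrete and noisy measurements, and Sec. IV the power.

## I. Work distribution without feedback

For $L\to\infty$, the unfolding rate is integrable at $\tau=-\infty$ and the refolding rate is integrable at $\tau=+\infty$. With probability one, a trajectory therefore has a finite, odd number of transitions and ends in U. The same holds for every FB protocol.

### Reduction to a Schrödinger equation

We take $s$ purely imaginary at first and set $z=e^\tau$. Per unit $z$, the unfolding rate is $\zeta$ and the refolding rate is $\zeta/z^2$. By Eq. (1), an unfolding multiplies $e^{-sw}$ by $z^{-2s}$ and a refolding multiplies it by $z^{2s}$.

Let $\mathcal F(z)$ and $\mathcal U(z)$ be the averages of the product of these factors up to $z$, restricted to trajectories that are in F and U at $z$. Then

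$$
\mathcal F'=-\zeta\mathcal F+\zeta z^{2s-2}\,\mathcal U,\qquad \mathcal U'=\zeta z^{-2s}\mathcal F-\zeta z^{-2}\,\mathcal U .\tag{S1}
$$

Both functions have modulus at most one, $\mathcal F(0^+)=1$, and $\mathcal U(\infty)=G_\zeta(s)$.

Define $b=e^{-\zeta/z}\,\mathcal U$. The second equation gives $b'=\zeta e^{-\zeta/z}z^{-2s}\mathcal F$. Differentiating and using the first equation, we obtain

$$
z^2(b''+\zeta b')+2sz\,b'=\zeta\,(b'+\zeta b).\tag{S2}
$$

The functions $b,b',b''$ are bounded and vanish at $z=0$. We may thus introduce the Laplace transform

$$
g(y)=\int_0^\infty e^{-\zeta yz}\,b'(z)\,dz,\qquad y>0 .\tag{S3}
$$

The transforms of $b''$ and $b$ are $\zeta yg$ and $g/(\zeta y)$, and multiplication by $z$ becomes $-\zeta^{-1}\partial_y$. Equation (S2) turns into

$$
[(1+y)g]''-2s\,g'=\zeta^2\,\frac{1+y}{y}\,g .
$$

Setting $f=(1+y)^{1-s}g$ removes the first derivative:

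$$
f''=\left[\frac{\zeta^2}{y}+\epsilon\,\rho(y)\right]f,\qquad \epsilon=s(s-1),\quad \rho(y)=\frac1{(1+y)^2}.\tag{S4}
$$

At $y\to0$, the final value theorem gives $f(0^+)=b(\infty)=G_\zeta(s)$.

For large $y$, substitute $z=x/\sqrt y$ in Eq. (S3):

$$
g(y)=\zeta\,y^{s-1/2}\int_0^\infty e^{-\zeta\sqrt y\,(x+1/x)}\;x^{-2s}\,\mathcal F(x/\sqrt y)\,dx .
$$

The exponential weight has total mass $2K_1(2\zeta\sqrt y)$ and concentrates at $x=1$. The remaining factor is bounded and tends to one there. Hence $f/\phi\to1$ as $y\to\infty$, where we define

$$
\phi(y)=2\zeta\sqrt y\,K_1(2\zeta\sqrt y),\qquad \psi(y)=\frac{\sqrt y}{\zeta}\,I_1(2\zeta\sqrt y).\tag{S5}
$$

Thus the generating function is the value at the origin of the decaying solution of Eq. (S4), whose normalization at infinity does not depend on $s$.

### Fredholm determinant

The step from this boundary value to a determinant follows the idea of Jost and Pais [19].

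The functions $\phi$ and $\psi$ solve Eq. (S4) for $\epsilon=0$. They satisfy $\phi(0)=1$, $\psi(0)=0$ and $\phi\psi'-\phi'\psi=1$, so $h=\psi/\phi$ is increasing. Since $\phi\psi=O(\sqrt y)$ at infinity, $C=\int_0^\infty\rho\phi\psi\,dy$ is finite. For $y\le y'$, put

$$
k(y,y')=\phi(y)\phi(y')\,[h(y')-h(y)],\qquad 0\le k(y,y')\le\phi(y)\psi(y').
$$

The function $f$ obeys

$$
f(y)=\phi(y)+\epsilon\int_y^\infty k(y,y')\,\rho(y')f(y')\,dy' .\tag{S6}
$$

Indeed, $f/\phi$ is bounded, so the integral converges and is $o(\phi)$ at infinity. The difference of the two sides solves the $\epsilon=0$ equation and is $o(\phi)$, so it vanishes.

On iterating Eq. (S6), the term of order $m$ is bounded by $\phi(y)(|\epsilon|C)^m/m!$. The series therefore converges for all complex $\epsilon$, and at $y=0$ it reads

$$
f(0)=1+\sum_{m\ge1}\epsilon^m\!\!\int_{0<y_1<\dots<y_m}\;\prod_{i=1}^m\rho(y_i)\,\phi(y_i)^2\,[h(y_i)-h(y_{i-1})]\,dy_i ,\tag{S7}
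$$

with $y_0=0$.

The kernel (3) can be written as $\mathcal K(y,y')=\sqrt{\rho(y)\rho(y')}\,\phi(y)\phi(y')\min\{h(y),h(y')\}$. For $0=h_0<h_1<\dots<h_m$, subtracting successive rows shows that

$$
\det\big[\min\{h_i,h_j\}\big]_{i,j=1}^m=\prod_{i=1}^m(h_i-h_{i-1})>0 .
$$

The integrand in Eq. (S7) is therefore $\det[\mathcal K(y_i,y_j)]$, and the series is Fredholm's expansion of $\det(1+\epsilon\mathcal K)$.

The kernel is continuous and positive definite, and its diagonal integrates to $C$. It is thus of trace class, and the determinant equals $\prod_j(1+\epsilon/\lambda_j)$, where $1/\lambda_j>0$ are its eigenvalues [20].

This proves Eq. (2) for imaginary $s$. A characteristic function that coincides with an entire function has all exponential moments, and the identity then holds in the whole plane [21]. Hence Eq. (2) holds for all $s$.

### Eigenvalues and cumulants

The determinant vanishes at $\epsilon=-\lambda$ exactly when the decaying solution has $f(0)=0$, which is the problem (4). Such a solution is real, is $O(y)$ at the origin, and decays together with its derivative at infinity. Multiplying Eq. (4) by $f$ and integrating by parts gives

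$$
\lambda\int\rho f^2\,dy=\int\Big(f'^2+\frac{\zeta^2f^2}{y}\Big)dy>\Big(\frac14+4\zeta^2\Big)\int\rho f^2\,dy .
$$

Here we used Hardy's inequality $\int f'^2\ge\frac14\int f^2/y^2$, together with $1/y^2>\rho$ and $1/y\ge4\rho$.

Near $s=0$,

$$
\ln G_\zeta(s)=\sum_{m\ge1}\frac{(-1)^{m+1}}{m}\,[s(s-1)]^m\,{\rm Tr}\,\mathcal K^m .
$$

The first two orders give the mean and variance quoted in the main text.

### Average work

The occupation probabilities are $P_{\rm U,F}(\tau)=\zeta\int_{-\infty}^\tau e^{\pm v-2\zeta(\sinh\tau-\sinh v)}\,dv$. By Eq. (1), $D=\int2\tau\,\zeta(e^\tau P_{\rm F}-e^{-\tau}P_{\rm U})\,d\tau$. We substitute $\tau=c+x$ and $v=c-x$, integrate over $c$, and then integrate by parts in $x$:

$$
D=16\zeta^2\int_0^\infty x\sinh(2x)\,K_0(4\zeta\sinh x)\,dx=8\zeta\int_0^\infty\sinh x\;K_1(4\zeta\sinh x)\,dx .\tag{S8}
$$

Nicholson's formula [22] states that $J_0^2(a)+Y_0^2(a)=\frac{8}{\pi^2}\int_0^\infty K_0(2a\sinh x)\,dx$. Its derivative at $a=2\zeta$ turns Eq. (S8) into the closed form in Eq. (5). Inserting a factor $\cosh x\ge1$ in the last integral and using $\int_0^\infty aK_1(a)\,da=\pi/2$ gives $D\le\pi/(4\zeta)$.

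## II. Optimal continuous feedback

### Comparison of trajectories

We use a monotone coupling [23] and treat the general case directly. Consider states $n=0,\dots,N$ with smooth energies $\varepsilon_n(\tau)$, in units of $k_BT$. Per unit $\tau$, the rates for $n\to n\pm1$ are $u\,k_n^\pm(\tau)$, with continuous $k_n^\pm$. The work is $w=\int\partial_\tau\varepsilon_n\,d\tau$. We assume that $\partial_\tau\varepsilon_n$ is non-increasing in $n$, which means that opening lowers the force.

Take two independent Poisson point sets $\Pi_\pm$ of unit density in the half plane of points $(\tau,v)$ with $v>0$. Let the controlled molecule step from $n$ to $n\pm1$ at each point of $\Pi_\pm$ with $v\le u(\tau)k_n^\pm(\tau)$. Since $u$ depends only on the past, this produces the correct transition rates for any FB protocol.

Build a reference process $n_*$ from the same points, using the thresholds $\zeta k^+$ for upward steps and $\zeta'k^-$ for downward steps. Suppose that $n\le n_*$ initially.

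Steps have unit size, and no two points share the same $\tau$. The order could therefore be broken only from a configuration with $n=n_*$. There, every upward step of $n$ is also taken by $n_*$, because $u\le\zeta$. Every downward step of $n_*$ is also taken by $n$, because $u\ge\zeta'$. Thus $n\le n_*$ throughout, and

$$
w\ge w_*\quad\text{on every realization.}\tag{S9}
$$

For $N=1$, the reference process is the molecule controlled by rule (7). Starting both processes in the same state proves Eq. (8).

Equation (10) follows by averaging $w$ and $e^{-w}$, using Eq. (9) and $G_{\bar\zeta}(1)=1$. Equation (11) follows from Eq. (9) and the Crooks relation $P_{\rm nf}(w)=e^wP_{\rm nf}(-w)$.

For Eq. (12), take a finite pulling range and let $k^\pm$ obey detailed balance. The reference process then obeys detailed balance for the energies $\varepsilon_n-n\ln r$, which have the same $\tau$ derivatives as $\varepsilon_n$.

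Start the reference process in its own equilibrium. This differs from the molecule's equilibrium by the increasing factor $r^n$, so the initial states can be coupled with $n\le n_*$. Equation (S9) and the Jarzynski equality for the reference process give

$$
\gamma\le e^{\Delta F/k_BT}\langle e^{-w_*}\rangle=\frac{\langle r^n\rangle_{\rm eq,\,final}}{\langle r^n\rangle_{\rm eq,\,initial}}\le r^N .
$$

Jensen's inequality yields the second part of Eq. (12).

### Excess work of an arbitrary protocol

We return to the two-state model with $L\to\infty$. For any protocol, $p=\langle n\rangle$ obeys

$$
p'=\zeta e^\tau(1-p)-\zeta'e^{-\tau}p-\eta,\qquad
\eta=\big\langle(\zeta-u)e^\tau(1-n)+(u-\zeta')e^{-\tau}n\big\rangle\ge0 .
$$

Rule (7) has $\eta=0$. Solving the linear equation for $p_*-p$ and using $\langle w\rangle-\langle w\rangle_*=2\int(p_*-p)\,d\tau$, we find

$$
\langle w\rangle-\langle w\rangle_*=2\int\eta(\tau)R(\tau)\,d\tau,\qquad
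R(\tau)=\int_\tau^\infty dv\;e^{-\int_\tau^v(\zeta e^x+\zeta'e^{-x})\,dx}.\tag{S10}
$$

Since $R>0$, a protocol is optimal only if $\eta=0$ almost everywhere. This proves the uniqueness of rule (7).

The substitution $x=\sinh(\tau+\frac12\ln r)$, made in both integration variables, and the Cauchy–Schwarz inequality give

$$
\int R\,d\tau=\int_0^\infty da\;e^{-2\bar\zeta a}\int\frac{dx}{\sqrt{1+x^2}\sqrt{1+(x+a)^2}}\le\frac{\pi}{2\bar\zeta}.
$$

Now apply rule (7) to the latest of a series of error-free outcomes spaced by $\delta\tau$. The speed is wrong only if a transition has occurred since that measurement. The probability of being in F with latest outcome U is at most $\zeta'e^{-\tau}(e^{\delta\tau}-1)$. The probability of being in U with latest outcome F is at most $\zeta e^{\tau}(e^{\delta\tau}-1)$. Hence $\eta\le(\zeta^2-\zeta'^2)(e^{\delta\tau}-1)$, and Eq. (S10) gives Eq. (14).

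### First-unfolding protocol

Let $u=\zeta_1$ before the first unfolding and $u=\zeta_2$ after it. The probability of not yet having unfolded is $S=e^{-\zeta_1e^\tau}$, so

$$
p'=\zeta_1e^\tau S+\zeta_2e^\tau(1-p-S)-\zeta_2e^{-\tau}p .
$$

Let $q$ be the probability of U at constant $u=\zeta_2$. Then $(p-q)'=(\zeta_1-\zeta_2)e^\tau S-2\zeta_2\cosh\tau\,(p-q)$. The first unfolding point $\tau_1$ has density $\zeta_1e^\tau S$, and integration gives

$$
\langle w\rangle=D(\zeta_2)-2\Big(1-\frac{\zeta_2}{\zeta_1}\Big)\langle R_2(\tau_1)\rangle,\qquad
R_2(\tau)=\int_\tau^\infty e^{-2\zeta_2(\sinh v-\sinh\tau)}\,dv .\tag{S11}
$$

Since $\sinh v-\sinh\tau\ge v-\tau$, we have $R_2\le1/(2\zeta_2)$. Therefore $\langle w\rangle>-1/\zeta_2\ge-1/\zeta'$.

As $\zeta_1\to\infty$, the point $\tau_1$ moves to $-\infty$, where $R_2$ vanishes. By bounded convergence, $\langle w\rangle\to D(\zeta_2)>0$.

## III. Discrete and noisy measurements

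The argument adapts the monotonicity of Bayesian updating used in partially observed control [24]. Since $\langle w\rangle=\int(1-2\langle\hat p\rangle)\,d\tau$, it suffices to couple any protocol with rule (13) so that their posteriors satisfy $\hat p\le\hat p_*$ at all $\tau$. Initially the two are equal.

Between measurements, $u$ is known to the controller. Hence

$$
\hat p'=2u\cosh\tau\,(p_{\rm eq}-\hat p)\le\max_{u\in[\zeta',\zeta]}2u\cosh\tau\,(p_{\rm eq}-\hat p).
$$

Rule (13) attains the maximum, which is a Lipschitz function of $\hat p$. The comparison principle for differential equations thus preserves $\hat p\le\hat p_*$.

At a measurement, let $\ell(o|{\rm F})$ and $\ell(o|{\rm U})$ be the likelihoods of outcome $o$, and let $\Lambda=\ell(o|{\rm U})/\ell(o|{\rm F})\in[0,\infty]$. Bayes' rule replaces $\hat p$ by $\hat p\Lambda/(\hat p\Lambda+1-\hat p)$. This is non-decreasing in both $\hat p$ and $\Lambda$.

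For every $c$, the event $\Lambda>c$ is at least as likely in U as in F. For $c\ge1$, this holds because $\ell(o|{\rm U})\ge\ell(o|{\rm F})$ on that event. For $c<1$, it holds because the opposite inequality applies on its complement.

The distribution of $\Lambda$ is the mixture of the U and F distributions with weights $\hat p$ and $1-\hat p$. It is therefore stochastically increasing in $\hat p$. Drawing the ratios for the two protocols from one uniform random number gives $\Lambda\le\Lambda_*$, so the order survives the measurement. Induction over the measurements proves that rule (13) is optimal.

Finally, $p_{\rm eq}$ increases with $\tau$ while $\hat p'=0$ at $\hat p=p_{\rm eq}$. Between measurements, $\hat p$ can thus cross $p_{\rm eq}$ only from above, and at most once. This gives the error-free form of the rule stated in the main text.

## IV. Maximal power

### Window protocols

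For $\mu\ge0$, we minimize $\langle w\rangle+\mu\Gamma\langle t_p\rangle$. Let $V_{\rm F},V_{\rm U}$ solve

$$
-V_{\rm F}'=1+\min_u u\,(\mu-e^\tau\Omega),\qquad -V_{\rm U}'=-1+\min_u u\,(\mu+e^{-\tau}\Omega),\tag{S12}
$$

with $\Omega=V_{\rm F}-V_{\rm U}$, $V_{\rm F}(L)=V_{\rm U}(L)=0$ and $u\in[\zeta',\zeta]$. The right-hand sides are Lipschitz, so the solution exists and is unique.

By Eq. (S12), the quantity $V_{n(\tau)}(\tau)+\int_{-L}^\tau(1-2n+\mu u)\,d\tau'$ has non-negative drift under every protocol. Its drift is zero when $u$ is chosen as the minimizer. The minimal cost is therefore $V_{\rm F}(-L)$.

This cost is continuous and strictly increasing in $\mu$, and tends to infinity, because $2L\zeta'\le\Gamma t_p\le2L\zeta$. If work can be extracted, the cost is negative at $\mu=0$ and has a unique zero $\mu_*>0$. Every protocol then obeys $-\langle w\rangle\le\mu_*\Gamma\langle t_p\rangle$, with equality for the minimizer. The maximal power is $\mu_*\Gamma k_BT$. This is Dinkelbach's method for optimizing a ratio [25].

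It remains to describe the minimizer for $\mu>0$. Wherever $\Omega=0$, Eq. (S12) gives $\Omega'=-2$. Since $\Omega(L)=0$, it follows that $\Omega>0$ for $\tau<L$. The minimizer is therefore $u=\zeta'$ in U. In F it is $u=\zeta$ where $H=e^\tau\Omega>\mu$, and $u=\zeta'$ elsewhere.

At any point with $H=\mu$, Eq. (S12) gives

$$
H'=\chi(\tau)\equiv\mu+\zeta'\mu\,e^{-\tau}-(2-\zeta'\mu)\,e^{\tau}.
$$

The function $\chi$ is either everywhere positive or strictly decreasing. Suppose that one interval with $H>\mu$ ends at $\tau_b$ and a later one begins at $\tau_c\ge\tau_b$. Then $\chi(\tau_b)\le0\le\chi(\tau_c)$, which forces $\tau_b=\tau_c$. Up to a single point, the set on which the protocol slows down is thus one interval.

### Upper bound

Integrating Eq. (1) by parts, for a molecule that starts in F, gives

$$
w=2L\,[1-n(L)]+2\sum_j(-1)^{j+1}\tau_j .
$$

The first term is non-negative. Averaging the second with the transition rates, and using $\max_x(xe^{-x})=1/e$, we obtain

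$$
-\langle w\rangle\le\Big\langle\int u\,\big[-2\tau e^\tau(1-n)+2\tau e^{-\tau}n\big]\,d\tau\Big\rangle\le\frac2e\,\Gamma\langle t_p\rangle ,
$$

which is Eq. (15).

To see that this bound is approached, take the window $[-1,L]$ and let $\zeta'\to0$. The fast segments then take no time and contain no transitions. As $\zeta\to\infty$, unfolding occurs at $\tau_1=-1+O(1/\zeta)$, after a mean waiting time that tends to $e/\Gamma$. Thus $\langle w\rangle\to-2$ and $\mathcal P\to2\Gamma k_BT/e$.
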